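\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{Nerves, minors, and separating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Holmsen, Kim, and Lee. Let $d\in\{1,2,3\}$, let $G$ be a graph with no $K_{d+2}$ minor, and let $\FF$ be a family of induced subgraphs of $G$ all of whose non-empty intersections are connected. Then the nerve of $\FF$ has no homology in dimension $d$ or higher. We show that in a smallest counterexample no intersection of members of $\FF$ separates $G$. The planar case, which is the hard part of the original proof, then follows from the classical nerve theorem. The argument works with arbitrary coefficients.
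\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Connected covers}
Let $G$ be a finite simple graph with vertex set $V$. We describe induced subgraphs by their vertex sets, and call $A\subset V$ \term{connected} if $A\neq\emptyset$ and $G[A]$ is connected. For a finite family $\FF=(A_i)_{i\in I}$ of sets and a non-empty $\sigma\subset I$, write $A_\sigma=\bigcap_{i\in\sigma}A_i$. The \term{nerve} of $\FF$ is the simplicial complex
\[N(\FF)=\{\sigma \;:\; \emptyset\neq\sigma\subset I,\ A_\sigma\neq\emptyset\}.\]
It is convenient to allow repeated members and empty members. An empty member contributes nothing to the nerve.

\begin{definition}[\cite{hkl}]
A finite family $\FF$ of subsets of $V$ is a \term{connected cover} in $G$ if $A_\sigma$ is connected for all $\sigma\in N(\FF)$.
\end{definition}

We write $K_r\prec G$ when $G$ has a $K_r$ \term{minor}, that is, $r$ disjoint connected sets of vertices (the branch sets), every two of which are joined by an edge. As observed in \cite{hkl}, such a minor produces a connected cover whose nerve is a sphere. Indeed, given branch sets $B_1,\dots,B_{d+2}$, put $A_i=\bigcup_{k\neq i}B_k$. Then $A_\sigma=\bigcup_{k\notin\sigma}B_k$ is empty when $\sigma$ contains all the indices, and connected otherwise. So the nerve is the boundary of a $(d+1)$-simplex.

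\subsection{Homological dimension and complete minors}
Throughout, homology is taken with coefficients in a fixed non-zero abelian group.

\begin{definition}[\cite{hkl}]
The \term{homological dimension} $\gamma(G)$ is the largest $j$ for which some connected cover $\FF$ in $G$ has $\tilde H_j(N(\FF))\neq0$, with the convention $\gamma(K_1)=-1$.
\end{definition}

The purpose of this note is to give a simpler proof of the following theorem, which Holmsen, Kim, and Lee \cite[Theorem 1.3]{hkl} established for $\mathbb{Z}_2$-coefficients.

\begin{thm}\label{main}
For every graph $G$ and every $d\in\{1,2,3\}$,
\[K_{d+2}\prec G\iff\gamma(G)\geq d.\]
\end{thm}

The construction above proves the forward implication. For the converse, the proof in \cite{hkl} shows that $\gamma$ behaves well under clique-sums, and uses Wagner's structure theorem to reduce the case $d=3$ to planar graphs and one exceptional graph. Most of the work lies in the planar case \cite[Section 3]{hkl}. There the cover is first made 2-connected, and the faces of one member are then filled one at a time. To show that homology survives each step, the authors put the cycles that might die into a normal form, and apply an identity modulo 2 for linearly ordered 2-cycles, which they prove by a case analysis.

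We keep the reduction by Wagner's theorem, but need none of these planar constructions. The observation is that one can cut the graph along any separating intersection $A_\sigma$, just as one cuts it along a clique (Lemma \ref{cut}). Hence in a smallest counterexample both $A_\sigma$ and its complement are connected. In a triangulated 2-sphere such a set spans a contractible subcomplex, and so the following classical result applies.

\begin{thm}[Nerve theorem \cite{borsuk}; see {\cite[Theorem 10.6]{bjorner}}]\label{nerve}
If every non-empty intersection of members of a finite family of subcomplexes of a finite simplicial complex is contractible, then the nerve of the family is homotopy equivalent to its union.
\end{thm}

Theorem \ref{nerve} and the structure theorem (Theorem \ref{wagner}) are both used in \cite{hkl} as well. Beyond them we need only the exact sequence of a pair and the Jordan curve theorem.

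No result of \cite{hkl} is assumed, but several ideas come from there. Lemma \ref{cut} extends and shortens the clique-sum argument of \cite[Theorem 2.5]{hkl}, which already adjoins the separator to the cover as a new member. The connectivity check in its proof is similar to \cite[Lemma 3.4]{hkl}, and our treatment of the exceptional graph follows \cite[Example 2.8]{hkl}. What is new is the use of the sets $A_\sigma$ as separators, and the resulting reduction of the planar case to Theorem \ref{nerve}.

\subsection{Related Helly-type results}
In \cite[Section 4]{hkl}, Theorem \ref{main} is used to prove a $(p,q)$ theorem for open planar sets with connected intersections. This application was extended to surfaces by Pat\'akov\'a \cite{patakova}, building on her work with Kalai \cite{kp}, and to spaces with a forbidden homological minor by Goaoc, Holmsen, and Pat\'akov\'a \cite{ghp}. Those papers proceed through face numbers, Radon numbers, and Ramsey-type arguments, and they bypass the homology of the nerve. Colin de Verdi\`ere, Ginot, and Goaoc \cite{cgg} do prove vanishing theorems for the homology of nerves, but under acyclicity hypotheses that a connected cover need not satisfy. See \cite{survey} for a recent survey. We know of no earlier proof of Theorem \ref{main} other than the original one.

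\medskip

Section \ref{separating} contains the cutting lemma and the proof of Theorem \ref{main}, apart from a short topological step which is carried out in Section \ref{spheres}. Section \ref{final} has two remarks on the scope of the argument.

\section{Separating sets}\label{separating}

Only homology in positive dimensions will occur, so we use unreduced groups from now on.

\subsection{Adding a member}
For $S\subset V$, let $\FF|_S=(A_i\cap S)_{i\in I}$. Its nerve is the subcomplex of $N(\FF)$ consisting of those $\sigma$ for which $A_\sigma$ meets $S$. Let $\FF+S$ denote the family $\FF$ with $S$ adjoined as a new member.

If $S\neq\emptyset$, then $N(\FF+S)$ is obtained from $N(\FF)$ by attaching a cone over $N(\FF|_S)$. The cone is contractible, so
\begin{equation}\label{cone}
H_j(N(\FF+S))\cong H_j\big(N(\FF),N(\FF|_S)\big)\qquad\text{for all } j\geq1.
\end{equation}

\begin{definition}
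A non-empty set $S\subset V$ is \term{compatible} with a connected cover $\FF$ if $\FF+S$ is again a connected cover.
\end{definition}

\begin{example}\label{compatible}
Every non-empty clique is compatible with $\FF$, since all its non-empty subsets are connected. So is every set $A_\tau$ with $\tau\in N(\FF)$, since $A_\sigma\cap A_\tau=A_{\sigma\cup\tau}$.
\end{example}

\subsection{Cutting along a compatible set}
We say that $S$ \term{separates} $G$ if $G-S$ has at least two components. In this case there are proper subsets $X,Y$ of $V$ such that $X\cup Y=V$, $X\cap Y=S$, and no edge joins $X\setminus S$ to $Y\setminus S$.

\begin{lem}\label{cut}
Let $\FF$ be a connected cover in $G$, let $S$ be a compatible set which separates $G$, and let $X,Y$ be as above. Then $\FF|_X+S$ and $\FF|_Y$ are connected covers in $G[X]$ and $G[Y]$, respectively, and for every $j\geq1$ there is an exact sequence
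\[H_j(N(\FF|_Y))\longrightarrow H_j(N(\FF))\longrightarrow H_j(N(\FF|_X+S)).\]
\end{lem}

\begin{proof}
Let $\sigma\in N(\FF)$. If $A_\sigma$ misses $S$, then, being connected, it lies in $X\setminus S$ or in $Y\setminus S$. Suppose $A_\sigma$ meets $S$. From any vertex of $A_\sigma\cap X$ there is a path in $A_\sigma$ to $S$, and up to its first vertex in $S$ this path stays in $X$. Since $A_\sigma\cap S$ is connected, it follows that $A_\sigma\cap X$ is connected. The same holds for $A_\sigma\cap Y$. Thus $\FF|_X$ and $\FF|_Y$ are connected covers. So is $\FF|_X+S$, since its additional intersections are $S$ and the sets $A_\sigma\cap S$.

We have also seen that $A_\sigma$ meets both $X$ and $Y$ only if it meets $S$. Hence
\[N(\FF|_X)\cup N(\FF|_Y)=N(\FF)\quad\text{and}\quad N(\FF|_X)\cap N(\FF|_Y)=N(\FF|_S).\]
The two pairs below therefore have the same relative chain complex, and \eqref{cone} gives
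\[H_j\big(N(\FF),N(\FF|_Y)\big)=H_j\big(N(\FF|_X),N(\FF|_S)\big)\cong H_j(N(\FF|_X+S)).\]
The required sequence is now part of the exact sequence of the pair $(N(\FF),N(\FF|_Y))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The Wagner graph $W_8$ has vertex set $\mathbb{Z}_8$, with $v$ adjacent to $v\pm1$ and $v+4$. It is 3-regular, has 12 edges, and contains no triangle. We use the classical description of graphs without small complete minors in the following form.

\begin{thm}[Wagner \cite{wagner}; see {\cite[Section 7.3]{diestel}}]\label{wagner}
Let $d\in\{1,2,3\}$, and let $G$ be edge-maximal without a $K_{d+2}$ minor. If no non-empty clique separates $G$, then one of the following holds.
\begin{enumerate}
\item $G$ is a complete graph on at most $d+1$ vertices.
\item $d=3$ and $G$ is the graph of a simplicial triangulation of the $2$-sphere.
\item $d=3$ and $G=W_8$.
\end{enumerate}
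\end{thm}

Indeed, apart from small complete graphs, the edge-maximal graphs are obtained by repeatedly pasting along cliques. The pieces are single edges for $d=1$, triangles for $d=2$ \cite[7.3.1]{diestel}, and plane triangulations and copies of $W_8$ for $d=3$ \cite[7.3.4]{diestel}.

The second alternative is covered by the following consequence of the nerve theorem, whose proof is given in Section \ref{spheres}.

\begin{prop}\label{planar}
Let $G$ be the graph of a simplicial triangulation $T$ of the $2$-sphere. Let $\FF$ be a connected cover in $G$ such that $V\setminus A_\sigma$ is connected for all $\sigma\in N(\FF)$. Then $N(\FF)$ is homotopy equivalent to a subcomplex of $T$.
\end{prop}

Suppose now that Theorem \ref{main} fails. Then there are $d\in\{1,2,3\}$, a graph $G$ without a $K_{d+2}$ minor, and a connected cover $\FF$ in $G$ such that
\[H_j(N(\FF))\neq0\quad\text{for some } j\geq d.\]
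Choose these so as to minimize first $d$, then $|V|$, and then the number of members of $\FF$. Adding an edge to $G$ keeps $\FF$ a connected cover and does not affect its nerve, so we may take $G$ to be edge-maximal without a $K_{d+2}$ minor. No member of $\FF$ is empty, by minimality, and none equals $V$, since otherwise $N(\FF)$ would be a cone.

No compatible set separates $G$. Otherwise the two outer groups in Lemma \ref{cut} would vanish by the minimality of $|V|$, and so would $H_j(N(\FF))$. By Example \ref{compatible}, this has two consequences: Theorem \ref{wagner} applies to $G$, and $V\setminus A_\sigma$ is connected for all $\sigma\in N(\FF)$.

\medskip
\noindent{\bf Case 1:} $G$ is complete and $|V|\leq d+1$. Apply Theorem \ref{nerve} to the faces spanned by the sets $A_i$ in the simplex with vertex set $V$. Since $|A_i|\leq d$, the nerve is homotopy equivalent to a complex of dimension less than $d$. This is a contradiction.

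\medskip
\noindent{\bf Case 2:} $d=3$ and $G$ is the graph of a triangulated 2-sphere. By Proposition \ref{planar}, the nerve is homotopy equivalent to a complex of dimension at most 2. This is again a contradiction.

\medskip
\noindent{\bf Case 3:} $d=3$ and $G=W_8$. Let $A$ be any member of $\FF$, and write $\FF=\FF'+A$. By \eqref{cone}, the pair $(N(\FF'),N(\FF'|_A))$ gives an exact sequence
\[H_j(N(\FF'))\longrightarrow H_j(N(\FF))\longrightarrow H_{j-1}(N(\FF'|_A)).\]
The first group vanishes by the minimality of $\FF$, so the last one does not. Now $\FF'|_A$ is a connected cover in $G[A]$ and $j-1\geq2$, so $K_4\prec G[A]$ by the minimality of $d$.

As $W_8$ has no triangle, at least two of the four branch sets contain an edge. Hence $G[A]$ has at least $6+2=8$ edges. But deleting two vertices from $W_8$ leaves at most $12-5=7$ edges. Thus every member of $\FF$ has the form $V\setminus\{v\}$. Every vertex $v$ occurs in this way, for otherwise it would lie in all the members and $N(\FF)$ would be a simplex. It follows that a set of two non-adjacent vertices is an intersection of members of $\FF$, which is impossible in a connected cover. \qed

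\section{Connected covers in triangulated spheres}\label{spheres}

It remains to prove Proposition \ref{planar}. For $W\subset V$, let $T[W]$ be the subcomplex of $T$ formed by the simplices having all their vertices in $W$. The next fact is standard, and we include a proof for completeness.

\begin{lem}\label{contractible}
If $W$ and $V\setminus W$ are both connected, then $T[W]$ is contractible.
\end{lem}

\begin{proof}
A point of the sphere outside $T[W]$ lies in the relative interior of a simplex with a vertex in $V\setminus W$, and the segment joining it to this vertex avoids $T[W]$. Since $V\setminus W$ is connected, the complement of $T[W]$ in the sphere is non-empty and connected.

We show that every connected subcomplex $L$ of $T$ with non-empty connected complement is contractible, by induction on its number of triangles. If there are none, then $L$ is a connected graph. It has no cycle by the Jordan curve theorem, so it is a tree. Otherwise, since $L\neq T$, some triangle $t$ of $L$ shares an edge $e$ with a triangle not in $L$. Removing $e$ and $t$ from $L$ is an elementary collapse. It preserves the homotopy type of $L$ and keeps the complement connected, so the induction hypothesis applies.
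\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}]
We have $\bigcap_{i\in\sigma}T[A_i]=T[A_\sigma]$. So the subcomplexes $T[A_i]$ have nerve $N(\FF)$, and their non-empty intersections are contractible by Lemma \ref{contractible}. By Theorem \ref{nerve}, $N(\FF)$ is homotopy equivalent to $\bigcup_{i\in I}T[A_i]$.
\end{proof}

\section{Concluding remarks}\label{final}

\subsection{Coefficients}
A complex is \term{$d$-Leray} over a field if none of its induced subcomplexes has reduced homology over that field in dimension $d$ or higher. Subfamilies of connected covers are connected covers, so the nerve of a connected cover in a graph without a $K_5$ minor is 3-Leray over every field. By the universal coefficient theorem, its second integral homology group is torsion-free. Vanishing over $\mathbb{Z}_2$ alone would not exclude odd torsion.

\subsection{Larger complete minors}
Holmsen, Kim, and Lee conjecture that Theorem \ref{main} holds for all $d\geq1$ \cite[Conjecture 1.4]{hkl}. We do not settle any case $d\geq4$. However, Lemma \ref{cut} holds for all graphs. So for any $d$, in a counterexample with the fewest vertices, no clique and no intersection of members separates the graph.

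\end{document}
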